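\documentclass[10pt,a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage{enumitem}
\setenumerate{leftmargin=*,label=\textup{(\alph*)}}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\res}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dcox}{\mathsf{h}^{\vee}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Cx}{\mathsf{C}}
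\newcommand{\Wak}{\mathsf{Wak}}
\newcommand{\Fh}{\widehat{\F}}
\newcommand{\Kh}{\widehat{\K}}
\newcommand{\ps}{[\![z]\!]}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mthm}{Main Result}

\begin{document}

\title{A Galois correspondence for free-field realisations of W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Miura map, the Wakimoto realisation and inverse quantum hamiltonian reduction each exhibit a W-algebra as the joint kernel of screening operators on a larger vertex algebra. Here, we classify the vertex algebras lying between the two, at transcendental level. They are precisely the joint kernels of subsets of the screening operators. This is proved for the Miura map of every W-algebra of every simple Lie algebra, and for Wakimoto realisations whenever the nilpotent element is principal in a Levi subalgebra, which covers all of type A. The correspondence is then extended to the bosonised realisations of hook-type W-algebras. It follows that Fehily's inverse reductions have irreducible cokernels and cannot be factored through any intermediate vertex algebra.
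\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Quantum hamiltonian reduction attaches a vertex algebra $\W^{\kk}(\g,f)$ to a simple Lie algebra $\g$, a nilpotent element $f$ and a level $\kk$ \cite{KRW03,KW04}. Its operator product expansions are seldom available, so it is usually studied through embeddings into simpler vertex algebras. The main examples are the Miura map \cite{KW04}, the Wakimoto realisation \cite{Gen20} and the inverse reductions that began with Semikhatov and Adamovi\'c \cite{Sem94,Ada19}. At generic level, the image in each case is cut out by finitely many screening operators.

Discarding some of the screening operators gives a vertex algebra between the W-algebra and the ambient one. Important relations among W-algebras have been found in this way. Genra's parabolic inductions, including the coproducts in type A, come from discarding Wakimoto screening operators \cite{Gen20}. Fehily's inverse reductions for hook-type W-algebras come from bosonising one ghost system and discarding the screening operator that this creates \cite{Feh23}. Inverse reductions have since been constructed throughout type A at generic level by Butson and Nair \cite{BN25}.

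These works construct intermediate algebras. They do not say how many there are. Does a free-field algebra contain extensions of the W-algebra that the screening operators fail to detect? Can an inverse reduction be broken into smaller steps?

For an orbifold by a finite group, such questions are answered by quantum Galois theory: the intermediate algebras correspond to subgroups \cite{DM97,HMT99}. A version for extensions of rational vertex algebras, with hypergroups in place of groups, is discussed in \cite{GR26}. Neither applies here, as there is no group of automorphisms with the W-algebra as its fixed points and the ambient algebra is not completely reducible. Moreover, the answer depends on the level. At central charge $1$, the $\ZZ_2$-orbifold of the Heisenberg vertex algebra lies strictly between the source and target of the Miura map for $\mathfrak{sl}_2$, although there is only one screening operator.

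The purpose of this paper is to prove that, away from a countable set of levels, the screening operators detect every intermediate algebra. No grading, simplicity or finite generation is assumed of that algebra.

The guiding picture is classical. A Miura transformation chooses a horizontal flag for a Drinfeld--Sokolov connection \cite{DS85,Fre05}, and Wilson interpreted it for $\mathfrak{sl}_2$ through differential Galois theory \cite{Wil88}. We also use a form of the observation of Bowcock and Watts that $\g$ can be recovered from the modes of a W-algebra in the classical limit \cite{BW92}. For modules induced from finite-dimensional representations, the behaviour of reduction at irrational level is described in \cite{CDN26,AL26}. The modules needed here are induced from infinite-dimensional ones, and those results are not used.

\subsection{Outline}
In Section~\ref{sec:W}, we recall the Wakimoto realisation $\W=\W^{\kk}(\g,f)\hookrightarrow\F$ and its screening operators $Q_1,\dots,Q_r$, where $r$ is the rank of $\g$. For $I\subseteq\{1,\dots,r\}$, put
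\[
 \K_I=\bigcap_{i\in I}\ker Q_i\subseteq\F .
\]
Thus $\K_{\emptyset}=\F$ and $\K_{\{1,\dots,r\}}=\W$. If $I_0$ labels the simple roots of degree zero for the good grading, then $\W\subseteq\K_{I_0}$ is the Miura map.

Section~\ref{sec:classical} studies the limit $\kk\to\infty$. In it, $\K_I$ becomes the tensor product of the classical W-algebra with the functions on the big cell of a partial flag variety. The key step, Proposition~\ref{prop:operators}, shows that the modes of the classical W-algebra generate all partial derivatives on the first factor and the action of $\g$ on the second. A valuation on $\CC$ lets us take this limit of an arbitrary subalgebra at one fixed transcendental level, and a rigidity argument recovers the subalgebra from its limit. This is done in Section~\ref{sec:Galois}.

\begin{mthm}[Theorem~\ref{thm:main} and Corollary~\ref{cor:cases}]
Let $\kk$ be transcendental.
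\begin{enumerate}
\item For every $\g$, $f$ and good grading, the vertex algebras between $\W$ and the target of its Miura map are exactly the $\K_I$ with $I\supseteq I_0$.
\item If $f$ is principal in a Levi subalgebra, then for a suitable Borel subalgebra the vertex algebras between $\W$ and $\F$ are exactly the $2^r$ algebras $\K_I$.
\end{enumerate}
In both cases, different subsets give different subalgebras.
\end{mthm}

For an even grading, part (a) says that Genra's parabolic inductions are the only factorisations of the Miura map. Part (b) includes every affine vertex algebra, every principal W-algebra and every W-algebra of type A.

In Section~\ref{sec:inverse}, we turn to the hook-type W-algebras $\W_m=\W^{\kk}(\mathfrak{sl}_{n+1},f^{(m)})$. Let $\Pi$ be the half-lattice vertex algebra and $\B$ the bosonic ghost system. Bosonising one ghost system in $\F$ gives a larger algebra $\Fh$, with an extra screening operator $Q_0$.

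\begin{mthm}[Theorem~\ref{thm:hook} and Corollary~\ref{cor:minimal}]
Let $\kk$ be transcendental and $2\le m\le n+1$. There are exactly $2^{n+1}$ vertex algebras between $\W_m$ and $\Fh$, namely the joint kernels of the subsets of $\{Q_0,\dots,Q_n\}$. The cokernel of the inverse reduction
\[
 \W_m\hookrightarrow\W_{m-1}\otimes\Pi\otimes\B^{\otimes(m-2)}
\]
is an irreducible $\W_m$-module. In particular, $\W_m$ is a maximal subalgebra of the right-hand side.
\end{mthm}

These results do not cover algebraic levels. Nor do they cover the full Wakimoto algebra when $f$ is not principal in a Levi subalgebra. Both restrictions are discussed in Section~\ref{sec:outlook}. Appendix~\ref{app} works out the key step for $\mathfrak{sl}_2$.

\section{The vertex algebra $\W^{\kk}(\g,f)$ and its screening operators}\label{sec:W}

\subsection{Quantum hamiltonian reduction}
Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$, a Chevalley basis with root vectors $e_\alpha$, and simple roots $\alpha_1,\dots,\alpha_r$. Let $(\cdot|\cdot)$ be the normalised invariant form. Let $x\in\h$ be dominant and define a good grading $\g=\bigoplus_{j\in\frac12\ZZ}\g_j$ for $f$. That is, $f\in\g_{-1}$, and $\ad f\colon\g_j\to\g_{j-1}$ is injective for $j\ge\frac12$ and surjective for $j\le\frac12$. The orbit of $f$ under the centraliser of $x$ is open in $\g_{-1}$, so we may and do take $f$ to have algebraic coordinates. Put
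\[
 \n=\g_{>0},\qquad \tor=\{h\in\h \mid [h,f]=0\},\qquad I_0=\{i\mid\alpha_i(x)=0\}.
\]
Throughout, $\kk$ is transcendental and $\hbar=1/(\kk+\dcox)$.

For a $\g$-module $M$, let $\V(M)$ be the induced $\widehat\g$-module of level $\kk$. It is graded by \emph{depth}, with $M$ in depth zero. The current of $u\in\g$ is written $J^u(z)$. All our modules $M$ belong to the category $\mathcal O$ and have integral weights and zero Casimir eigenvalue, so the Sugawara operator $L_0$ measures depth.

The reduction complex $\Cx(M)$ is the tensor product of $\V(M)$ with fermionic ghosts $\varphi_\alpha,\psi^\alpha$ (for $e_\alpha\in\n$), of degrees $-1,+1$, and bosonic ghosts $\delta_\alpha$ (for $e_\alpha\in\g_{1/2}$). Its differential $d$ is the residue of
\begin{equation}\label{eq:d}
 d(z)=\sum_\alpha\bigl(J^{e_\alpha}(z)+\chi(e_\alpha)+\delta_\alpha(z)\bigr)\psi^\alpha(z)-\frac12\sum_{\alpha,\beta,\gamma}c_{\alpha\beta}^\gamma\,{:}\varphi_\gamma(z)\psi^\alpha(z)\psi^\beta(z){:}\,.
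\end{equation}
Here, the $c_{\alpha\beta}^\gamma$ are the structure constants of $\n$, we set $\delta_\alpha=0$ for $e_\alpha\notin\g_{1/2}$, and $\delta_\alpha(z)\delta_\beta(w)\sim\chi([e_\alpha,e_\beta])/(z-w)$. One usually takes $\chi=(f|\cdot)$. We take
\[
 \chi=-\hbar^{-1}(f|\cdot).
\]
The two choices are related by an element of the maximal torus, which rescales the generating fields and the screening operators and so affects none of our statements. Write $H(M)=H^0(\Cx(M))$. Then $\W=H(\CC)$.

We use the decomposition of Kac and Wakimoto \cite[Sec.~4]{KW04}. Let $\hat J^u$ be the current $J^u$ corrected by its fermionic ghost current. Let $\Cx^+$ be the algebra generated by the negative modes of $\varphi_\alpha$ and $d\varphi_\alpha$. It is the enveloping algebra of a contractible differential Lie superalgebra. Let $\Cx^-(M)$ be spanned by monomials in the negative modes of $\hat J^u$ ($u\in\g_{\le0}$), $\delta_\alpha$ and $\psi^\alpha$, applied to $M$. These fields generate a $d$-stable vertex subalgebra of $\Cx(\CC)$, and $dv=\sum_\alpha\psi^\alpha_{(-1)}e_\alpha v$ for $v\in M$. Hence $\Cx^-(M)$ is a subcomplex. By the Poincar\'e--Birkhoff--Witt theorem, multiplication is an isomorphism of complexes
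\begin{equation}\label{eq:split}
 \Cx^+\otimes\Cx^-(M)\simeq\Cx(M).
\end{equation}
So $\Cx(M)$ has the cohomology of $\Cx^-(M)$, which lies in nonnegative degrees. In particular, $H$ is left exact.

The algebra $\W$ contains a conformal vector and a weight-one field for each element of $\tor$ \cite{KRW03,KW04}. Their zero modes act on $H(M)$ by the gradings of the complex. A vector in $M$ of weight $\mu$ has conformal weight $-\mu(x)$ and $\tor$-weight $\mu|_\tor$. \emph{Homogeneous} will always refer to conformal weight and $\tor$-weight together. As these gradings come from modes of $\W$, every $\W$-submodule of $H(M)$ is spanned by homogeneous vectors.

\subsection{Wakimoto realisations}
We recall the following from \cite{Fre05}. Let $N_+=\exp\n_+$. The dual Verma module $M^*(\lambda)$ is realised on $\CC[N_+]$, with $\n_+$ acting by left translations. Every nonzero $\n_+$-stable subspace contains the constant functions, which have weight $\lambda$. On $M^*(0)$, the whole of $\g$ acts by derivations, and those from $\h\oplus\n_-$ vanish at $1\in N_+$.

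The Wakimoto module $\Wak_\lambda$ has $M^*(\lambda)$ as its subspace of depth zero. The module $\Wak_0$ is a vertex algebra which contains $\V^{\kk}(\g)$ conformally, and the product of two vectors of depth zero is their product as functions. The screening operators are $\widehat\g$-module maps $S_i\colon\Wak_0\to\Wak_{-\alpha_i}$. In depth zero, $S_i$ is a nonzero multiple of the vector field $e_i^R$ of right translation along $e_{\alpha_i}$.

The next lemma is well known. We include its short proof.

\begin{lemma}\label{lem:ind}
For $\lambda=0,-\alpha_1,\dots,-\alpha_r$, the natural map $\V(M^*(\lambda))\to\Wak_\lambda$ is an isomorphism.
\end{lemma}
\begin{proof}
The characters agree, so it suffices to prove injectivity. A nonzero kernel would contain a singular vector of some integral weight $\mu$ and depth $p>0$. Evaluating $L_0$ on it gives $p=\frac12\hbar(\mu|\mu+2\rho)$, which is impossible for irrational $\hbar$.
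\end{proof}

Put $\F=H(M^*(0))$, and let $Q_i$ be the map that $S_i$ induces in cohomology. We need the following results of Genra \cite[Thms.~A, C and D]{Gen20}.
\begin{itemize}
\item $\F$ is the tensor product of a Heisenberg vertex algebra of rank $r$, one copy of $\B$ for each positive root of $\g_0$, and the ghost system $\B(\g_{1/2})$ of the $\delta_\alpha$. The $Q_i$ are residues of explicit screening fields.
\item $\K_{I_0}\simeq\V^{\tau}(\g_0)\otimes\B(\g_{1/2})$, for a shifted level $\tau$, and the inclusion $\W\subseteq\K_{I_0}$ is the Miura map.
\item If $\alpha_i(x)=1$ for all $i\notin I$, then $\K_I$ is a W-algebra of the Levi subalgebra with simple roots $\{\alpha_i\}_{i\in I}$.
\end{itemize}
The descriptions by kernels are proved there with $\kk$ an indeterminate. Everything involved is defined over $\Qb(\kk)$, so they hold at our level.

For $I\subseteq\{1,\dots,r\}$, let $\mathfrak p_I$ be the parabolic subalgebra generated by $\h$, $\n_-$ and the $e_{\alpha_i}$ with $i\in I$. Set
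\[
 M_I=\bigcap_{i\in I}\ker e_i^R\subseteq M^*(0).
\]
This is the $\g$-stable subalgebra of functions on the big cell of the flag variety of $\mathfrak p_I$. It is a polynomial ring whose generators have weights $-\alpha$, where $\alpha$ runs over the positive roots outside the span of $\{\alpha_i\}_{i\in I}$. Its tangent space at $1$ is $\g/\mathfrak p_I$. By Lemma~\ref{lem:ind}, $S_i$ is induced from a multiple of $e_i^R$. Left exactness therefore gives
\begin{equation}\label{eq:KI}
 \K_I=H(M_I).
\end{equation}

The finite-dimensional input to our theorem is the following lemma. It holds over any field of characteristic zero.

\begin{lemma}\label{lem:finite}
\leavevmode
\begin{enumerate}
\item Every $\g$-stable unital subalgebra of $M^*(0)$ is one of the $M_I$. The $M_I$ are distinct, and $M_I\subseteq M_J$ if and only if $I\supseteq J$.
\item $\Hom_\g(M_I,M^*(0)/M_I)=0$.
\end{enumerate}
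\end{lemma}
\begin{proof}
(a) Let $M$ be such a subalgebra, and put $\mathfrak p=\{u\in\g\mid(uv)(1)=0\text{ for all }v\in M\}$. Since $M$ is $\g$-stable, $\mathfrak p$ is a Lie subalgebra. It contains $\h\oplus\n_-$, so $\mathfrak p=\mathfrak p_I$ for some $I$.

Left and right translations commute, and they agree up to sign at $1$. For $v\in M$, $i\in I$ and $y\in U(\n_+)$, we therefore have $(y\,e_i^Rv)(1)=\pm(e_{\alpha_i}yv)(1)=0$. Hence $e_i^Rv=0$, and $M\subseteq M_I$. By the definition of $\mathfrak p$, the differentials of elements of $M$ span $(\g/\mathfrak p_I)^*$. As $M$ is a graded subalgebra of the positively graded polynomial ring $M_I$, it equals $M_I$. The remaining claims follow by comparing weights.

(b) The maps $e_i^R$ embed $M^*(0)/M_I$ in $\bigoplus_{i\in I}M^*(-\alpha_i)$. Every nonzero submodule of $M^*(-\alpha_i)$ has $-\alpha_i$ as a weight. For $i\in I$, this is not a weight of $M_I$.
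\end{proof}

\subsection{Adapted subsets}
We need a condition that makes the homogeneous components of $\K_J$ finite-dimensional.

\begin{definition}
A subset $J\subseteq I_0$ is \emph{adapted} if there is a rational $t\in\tor$ with $\alpha_i(t)=0$ for $i\in J$ and $\alpha_i(t)>0$ for $i\in I_0\setminus J$.
\end{definition}

The set $I_0$ is always adapted, with $t=0$.

Suppose that $f$ is principal in a Levi subalgebra $\mathfrak l$. After conjugation, any good grading for $f$ is given by $x=x'+p$. Here $2x'$ is the semisimple element of an $\mathfrak{sl}_2$-triple for $f$ in $\mathfrak l$, and $p$ is central in $\mathfrak l$ \cite{BG07}. Then $\mathfrak l\cap\g_0=\h$, so a generic rational $t$ in the centre of $\mathfrak l$ is regular in $\g_0$. If we choose the positive roots of $\g_0$ to be those positive on $t$, then $J=\emptyset$ is adapted.

\begin{lemma}\label{lem:fd}
If $J$ is adapted and $I\supseteq J$, then the homogeneous components of $\Cx^-(M_I)$ are finite-dimensional.
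\end{lemma}
\begin{proof}
Consider conformal weight minus $\epsilon$ times $t$-weight, for small $\epsilon>0$. This is positive on the generators $\hat J^u$, $\delta_\alpha$ and $\psi^\alpha$, since these have positive conformal weight. On a polynomial generator of $M_I$ of weight $-\alpha$, it equals $\alpha(x+\epsilon t)$. This is also positive, because $\alpha_i(x+\epsilon t)$ is zero for $i\in J$ and positive for $i\notin J$.
\end{proof}

\section{The classical limit}\label{sec:classical}

Fix an adapted subset $J$. All subsets $I$ in this section contain $J$.

\subsection{Integral forms}
As $\hbar$ is transcendental, the $\hbar$-adic valuation of $\Qb(\hbar)$ extends to $\CC$. Let $R\subset\CC$ be the valuation ring of an extension, $\mm$ its maximal ideal and $\res=R/\mm$. Then $\Qb\subset R$, $\hbar\in\mm$ and $\hbar\kk\equiv1$ modulo $\mm$. A bar will denote reduction modulo $\mm$.

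Finitely generated torsion-free $R$-modules are free. Hence, if $L$ is a free $R$-module of finite rank and $X\subseteq L\otimes_R\CC$ is a subspace, then $X\cap L$ is a direct summand of $L$. Its reduction is a subspace of $\bar L$ of dimension $\dim X$.

The algebra $M_I$ is defined over $\QQ$, so it has forms over $R$ and $\res$. We write $M_{I,R}$ for the first and $\bar M_I$ for the second. Let $\V_R(M_I)$ be the $R$-span of the monomials in the operators $\hbar J^u_{(-p)}$, with $p\ge1$ and $u$ in the Chevalley basis, applied to $M_{I,R}$.

\begin{lemma}\label{lem:KZ}
$\V_R(M_I)$ is a vertex subalgebra of $\Wak_0$ over $R$. All its nonnegative products lie in $\hbar\V_R(M_I)$.
\end{lemma}
\begin{proof}
For $v,v'\in M_I$, write $Y(v,z)v'=\sum_{p\ge0}y_p(v\otimes v')z^p$, so that $y_0(v\otimes v')=vv'$. Let $\{u_a\}$ and $\{u^a\}$ be dual bases of $\g$, and put $\Omega=\sum_au_a\otimes u^a$. The Sugawara formula gives $\pd v=\hbar\sum_aJ^{u^a}_{(-1)}u_av$. Applying the field of this vector to $v'$ yields the Knizhnik--Zamolodchikov recursion
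\[
 y_p\bigl((p-\hbar\Omega)(v\otimes v')\bigr)=\sum_{j=1}^p\sum_a\hbar J^{u^a}_{(-j)}\,y_{p-j}(u_av\otimes v').
\]
For $p\ge1$, the operator $p-\hbar\Omega$ is invertible on each weight space of $M_{I,R}\otimes M_{I,R}$. Indeed, these have finite rank and $p$ is a unit in $R$. By induction, $y_p$ maps $M_{I,R}\otimes M_{I,R}$ into $\V_R(M_I)$.

Since $[J^u_{(p)},Y(v,z)]=z^pY(uv,z)$, the modes of $M_{I,R}$ preserve $\V_R(M_I)$. So do those of the $\hbar J^u$. Thus $\V_R(M_I)$ is the vertex algebra generated over $R$ by these fields. Their singular operator product expansions are divisible by $\hbar$, which proves the last claim.
\end{proof}

The reduction of $\V_R(M_I)$ is therefore a commutative algebra. It is $\res[\g\ps]\otimes\bar M_I$, where the coordinates of a point $A\in\g\ps$ are given by
\[
 (u|A(z))=\sum_{p\ge0}\overline{\hbar J^u_{(-p-1)}}\,z^p .
\]
Put $\nabla\xi=\pd_z\xi+[A,\xi]$. For $\xi\in\g\ps$, let $D_\xi$ be the derivation that varies $A$ by $\nabla\xi$ and acts on $\bar M_I$ by $\xi(0)$. The affine commutation relations and $\hbar\kk\equiv1$ show that $J^u_{(p)}$ reduces to $D_{uz^p}$ for $p\ge0$.

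Let $\Cx_R(M_I)$ be generated by $\V_R(M_I)$ and the fields $\hbar\varphi_\alpha$, $\psi^\alpha$ and $\hbar\delta_\alpha$. Its nonnegative products are again divisible by $\hbar$. By \eqref{eq:d}, it contains $\hbar\,d(z)$, so it is stable under $d$. Define
\[
 \K_{I,R}=H^0(\Cx_R(M_I)),\qquad\W_R=\K_{\{1,\dots,r\},R}.
\]
For $w\in\W_R$, the operators
\[
 w_{(p)}\quad(p<0),\qquad\hbar^{-1}w_{(p)}\quad(p\ge0)
\]
act on $\K_{I,R}$. We call them the \emph{integral modes}. On the reduction, the first kind act by multiplication and the second kind by derivations.

Choose a complement $\s$ to $[f,\g]$ in $\g$, defined over $\Qb$, with a basis $\{s_i\}$ of eigenvectors for $x$ and $\tor$. As the grading is good,
\begin{equation}\label{eq:good}
 \s\subseteq\g_{\ge0},\qquad\g_{\ge-1/2}=\s\oplus[f,\n],\qquad\n\cap\ker\ad f=0.
\end{equation}
Put $Z=f+\g_{\ge-1/2}\ps$ and $S=f+\s\ps$. Induction on the grading, using \eqref{eq:good}, shows that the gauge action gives an isomorphism $(\exp\n)\ps\times S\simeq Z$. This is the Drinfeld--Sokolov gauge \cite{DS85}. Write a point of $S$ as $A=f+\sum a_{i,p}z^ps_i$, and put
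\[
 P=\res[S]=\res[a_{i,p}].
\]
The variable $a_{i,p}$ has conformal weight $p+1+j$ if $s_i\in\g_j$.

\begin{proposition}\label{prop:flat}
Each homogeneous component of $\K_{I,R}$ is a free $R$-module of finite rank and a lattice in the corresponding component of $\K_I$. Setting the fermionic ghosts to zero and restricting to $S$ gives an isomorphism of graded algebras
\[
 \bar\K_I\simeq P\otimes\bar M_I,
\]
compatible with the inclusions among the $M_I$. In particular, $\bar\W\simeq P$.
\end{proposition}
\begin{proof}
The reduction of $\Cx_R(M_I)$ is the classical BRST complex for the constraints
\[
 (e_\alpha|A)=(f|e_\alpha)-\overline{\hbar\delta_\alpha}.
\]
These eliminate variables and cut out a copy of $Z$. The Koszul part of the differential resolves $\res[Z]\otimes\bar M_I$. What remains is the Chevalley--Eilenberg complex of $\n\ps$, acting on this algebra by the $D_\eta$. Now $Z\simeq(\exp\n)\ps\times S$, and $\n$ acts locally nilpotently on $\bar M_I$. So the cohomology is concentrated in degree zero, where it consists of the invariants, and restriction to $S$ identifies these with $P\otimes\bar M_I$.

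The decomposition \eqref{eq:split} holds over $R$, with generators $\hbar\varphi_\alpha$ and $d(\hbar\varphi_\alpha)$ for the first factor, and $\hbar\hat J^u$, $\hbar\delta_\alpha$ and $\psi^\alpha$ for the second. Indeed, the change to these generators is triangular. Since $\QQ\subset R$, the first factor is homotopy equivalent to $R$. We may thus replace $\Cx_R(M_I)$ by $\Cx^-_R(M_I)$.

By Lemma~\ref{lem:fd}, each homogeneous component of the latter is a bounded complex of free modules of finite rank. Over a local ring, such a complex is the direct sum of a contractible complex and one whose differential vanishes modulo $\mm$. By the first paragraph, the second summand sits in degree zero. The cohomology is therefore free, and commutes with base change to both $\res$ and $\CC$.
\end{proof}

\subsection{The modes of the classical W-algebra}
Choose $w_i\in\W_R$ reducing to $a_{i,0}$. For $p\ge0$, let $X_{i,p}$ be the derivation of $P\otimes\bar M_J$ induced by $\hbar^{-1}(w_i)_{(p)}$.

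\begin{proposition}\label{prop:operators}
Each of the operators $\pd/\pd a_{j,q}\otimes1$ and $1\otimes u$, $u\in\g$, on $P\otimes\bar M_J$ can be written as $\sum_{i,p}c_{i,p}X_{i,p}$ with $c_{i,p}\in P$. Only finitely many terms of the sum are nonzero on any given vector.
\end{proposition}
\begin{proof}
\emph{Step 1: $X_{i,p}$ is a gauge transformation.} A cocycle of degree zero in the reduced complex is a ghost-free function plus terms containing at least two fermionic ghosts. A Poisson bracket contracts only one pair of ghosts. Hence the action of $X_{i,p}$ may be computed from the ghost-free parts, modulo the constraints.

Using the constraints to remove the $\delta_\alpha$, represent $\bar w_i$ by a differential polynomial $\tilde w_i$ in $A$. Similarly, represent an element of $\bar\K_J$ by some $v\in\res[\g\ps]\otimes\bar M_J$. Both are invariant on $Z$. By the Leibniz rule, $X_{i,p}v$ is the restriction to $S$ of $D_\xi v$, where $\xi$ is the variational derivative
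\begin{equation}\label{eq:var}
 \xi=\sum_{l\ge0}(-\pd_z)^l\Bigl(z^p\,\frac{\pd\tilde w_i}{\pd A^{(l)}}\Bigr)\in\g\otimes P\ps .
\end{equation}
Here the partial derivatives are evaluated at the universal point $A$ of $S$, and $D_\xi$ is extended $P$-linearly in $\xi$.

On $S$, the function $\tilde w_i$ is the coefficient of $s_i$ in $A$. So \eqref{eq:var} gives
\begin{equation}\label{eq:pair}
 (\xi|s_j)=\delta_{i,j}z^p.
\end{equation}
The invariance of $\tilde w_i$ and its derivatives says that the differential operator
\[
 \eta\longmapsto\sum_l\Bigl(\frac{\pd\tilde w_i}{\pd A^{(l)}}\Bigm|\pd_z^l\nabla\eta\Bigr)
\]
vanishes on $\n\ps$. Applying its formal adjoint to $z^p$ gives $(\nabla\xi|\n)=0$. That is, $\nabla\xi$ takes values in $\g_{\ge0}$.

\emph{Step 2: making $\xi$ tangent to $S$.} By \eqref{eq:good} and induction on the grading, there is an $\eta\in\n\otimes P\ps$ such that $\nabla(\xi-\eta)$ takes values in $\s$. It is obtained from $\xi$ by a differential operator. Put $\xi_{i,p}=\xi-\eta$. Since $D_\eta v$ vanishes on $S$, the element $\xi_{i,p}$ still gives $X_{i,p}$. Since $(\n|\s)=0$, it still satisfies \eqref{eq:pair}. It is obtained from $z^p$ by a differential operator independent of $p$, so $\xi_{i,p}\to0$ $z$-adically as $p\to\infty$.

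Call $\zeta\in\g\otimes P\ps$ \emph{tangent} if $\nabla\zeta$ takes values in $\s$. Writing $\nabla\zeta=\sum b_{j,q}z^qs_j$, we see that $D_\zeta$ restricts to the operator
\begin{equation}\label{eq:restrict}
 \sum_{j,q}b_{j,q}\frac{\pd}{\pd a_{j,q}}\otimes1+\zeta(0)
\end{equation}
on $P\otimes\bar M_J$.

\emph{Step 3: the $\xi_{i,p}$ span all tangent elements.} We claim that a tangent $\zeta$ with $(\zeta|\s)=0$ is zero. Otherwise, let $\zeta_j\in\g_j\otimes P\ps$ be its nonzero component of lowest degree. The component of $\nabla\zeta$ in degree $j-1$ is $[f,\zeta_j]$. It takes values in $\s\cap[f,\g]=0$. So $\zeta_j$ is orthogonal to $[f,\g]$. It is also orthogonal to $\s$, because $\s$ is graded. Thus $\zeta_j=0$, which proves the claim.

Now let $\zeta$ be any tangent element, and write $(\zeta|s_i)=\sum_pc_{i,p}z^p$. By \eqref{eq:pair} and the claim, $\zeta=\sum_{i,p}c_{i,p}\xi_{i,p}$. So \eqref{eq:restrict} equals $\sum c_{i,p}X_{i,p}$. The sum is finite on each vector because $\xi_{i,p}\to0$.

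Finally, for any $\sigma\in\s[z]$ and $u\in\g$, the problem
\[
 \pd_z\zeta+[A,\zeta]=\sigma,\qquad\zeta(0)=u
\]
has a solution in $\g\otimes P\ps$, found recursively. It is tangent. By \eqref{eq:restrict}, the choice $(\sigma,u)=(z^qs_j,0)$ gives $\pd/\pd a_{j,q}\otimes1$, and the choice $(0,u)$ gives $1\otimes u$.
\end{proof}

\begin{corollary}\label{cor:classical}
\leavevmode
\begin{enumerate}
\item A subspace of $P\otimes\bar M_J$ that is stable under the integral modes has the form $P\otimes M$, for a $\g$-submodule $M\subseteq\bar M_J$.
\item A linear map $P\otimes\bar M_I\to P\otimes(\bar M_J/\bar M_I)$ that commutes with the integral modes is zero.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) By Proposition~\ref{prop:operators}, the subspace is stable under multiplication by $P$, under all $\pd/\pd a_{j,q}$ and under $\g$. In characteristic zero, the first two properties force it to be $P\otimes M$, where $1\otimes M$ is the joint kernel of the partial derivatives on it. The third makes $M$ a $\g$-submodule.

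(b) The identities of Proposition~\ref{prop:operators} pass to submodules and quotients. So the map commutes with $P$, the partial derivatives and $\g$. It is thus $1\otimes\phi$ for a $\g$-module map $\phi\colon\bar M_I\to\bar M_J/\bar M_I$. By Lemma~\ref{lem:finite}(b), $\phi=0$.
\end{proof}

\section{The Galois correspondence}\label{sec:Galois}

\begin{theorem}\label{thm:main}
Let $\kk$ be transcendental and $J$ adapted. Then $I\mapsto\K_I$ is an inclusion-reversing bijection from the subsets $J\subseteq I\subseteq\{1,\dots,r\}$ to the vertex subalgebras $\A$ with $\W\subseteq\A\subseteq\K_J$. Its inverse is $\A\mapsto\{i\mid Q_i\A=0\}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:flat}, the map $\K_{I,R}\to\K_{J,R}$ is injective modulo $\mm$. So it is the inclusion of a direct summand in each homogeneous component. The $\K_I$ are distinct because their reductions are. Since $\K_I\cap\ker Q_i=\K_{I\cup\{i\}}$, the operator $Q_i$ vanishes on $\K_I$ exactly when $i\in I$. It remains to prove that every intermediate algebra $\A$ is some $\K_I$.

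As a $\W$-submodule, $\A$ is graded. Put $\A_R=\A\cap\K_{J,R}$. Its reduction $\bar\A$ is a unital subalgebra of $P\otimes\bar M_J$ with the same graded dimension as $\A$, and it is stable under the integral modes. By Corollary~\ref{cor:classical}(a) and Lemma~\ref{lem:finite}(a),
\[
 \bar\A=P\otimes\bar M_I
\]
for some $I\supseteq J$. Thus $\A$ and $\K_I$ have the same graded dimension, and it suffices to show that the $\W$-module map
\[
 \pi\colon\A\longrightarrow\K_J/\K_I
\]
is zero.

The $\g$-module $\bar M_I$ has finite length, so it is generated by weight vectors $v_1,\dots,v_l$. Lift each $1\otimes v_j$ to a homogeneous $\tilde v_j\in\A_R$. Let $\A'\subseteq\A_R$ be the $R$-module that these generate under the integral modes. By Corollary~\ref{cor:classical}(a), $\A'$ surjects onto $\bar\A$. Nakayama's lemma in each homogeneous component gives $\A'=\A_R$.

Suppose that $\pi\ne0$. Then the $\pi(\tilde v_j)$ are not all zero. The quotient $L=\K_{J,R}/\K_{I,R}$ is a lattice in $\K_J/\K_I$. As $R$ is a valuation ring and there are only finitely many $\tilde v_j$, there is a $\lambda\in\CC^\times$ such that all the $\lambda\pi(\tilde v_j)$ lie in $L$, but not all lie in $\mm L$. Since $\A'=\A_R$, the map $\lambda\pi$ sends $\A_R$ into $L$. It reduces to a nonzero map
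\[
 P\otimes\bar M_I\longrightarrow P\otimes(\bar M_J/\bar M_I)
\]
commuting with the integral modes. This contradicts Corollary~\ref{cor:classical}(b). Hence $\A=\K_I$.
\end{proof}

Taking $J=I_0$ and $J=\emptyset$, and using the results of Genra recalled above, we obtain the following.

\begin{corollary}\label{cor:cases}
Let $\kk$ be transcendental.
\begin{enumerate}
\item For any $\g$, $f$ and good grading, there are exactly $2^{r-|I_0|}$ vertex algebras between $\W$ and $\V^\tau(\g_0)\otimes\B(\g_{1/2})$. If the grading is even, they are the targets of the parabolic inductions to the standard Levi subalgebras containing $\g_0$.
\item If $f$ is principal in a Levi subalgebra and the positive roots are chosen so that $\emptyset$ is adapted, there are exactly $2^r$ vertex algebras between $\W$ and $\F$.
\end{enumerate}
\end{corollary}

The theorem also determines what any collection of fields generates over $\W$, without computing an operator product expansion.

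\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the vertex algebra generated by $\W$ and a subset $X\subseteq\K_J$ is $\K_I$, where $I=\{i\mid Q_iX=0\}$.
\end{corollary}

For example, a principal W-algebra together with any one vector that no screening operator annihilates generates the whole Heisenberg vertex algebra.

\section{Inverse reduction}\label{sec:inverse}

\subsection{The bosonised realisation}
Let $\g=\mathfrak{sl}_{n+1}$ and $2\le m\le n+1$. Let $f=f^{(m)}=\sum_{i=m}^ne_{-\alpha_i}$, with $\alpha_i(x)=0$ for $i<m$ and $\alpha_i(x)=1$ for $i\ge m$. Write $\W_m$ for the resulting hook-type W-algebra. The roots $\alpha_1,\dots,\alpha_{m-1}$ restrict to a basis of $\tor^*$. Hence $\emptyset$ is adapted, and $\tor$-weights may be regarded as elements of the root lattice of $\mathfrak{sl}_m$.

The algebra $\F$ is generated by Heisenberg fields $\alpha_1(z),\dots,\alpha_n(z)$ and ghosts $\beta_{i,j},\gamma_{i,j}$, one pair for each positive root $\alpha_i+\dots+\alpha_j$ of $\mathfrak{sl}_m$. For a root $\alpha$, the ghosts $\beta_\alpha$ and $\gamma_\alpha$ have conformal weight and $\tor$-weight $(1,\alpha)$ and $(0,-\alpha)$ respectively. Up to nonzero scalars, the screening operators are \cite[Sec.~3]{Feh23}
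\begin{equation}\label{eq:hookQ}
 Q_i=\int{:}\Bigl(\beta_{i,i}+\sum_{j<i}\gamma_{j,i-1}\beta_{j,i}\Bigr)\ee^{-\hbar\alpha_i}{:}\,(z)\,\mathrm dz\quad(i<m),\qquad
 Q_i=\int\ee^{-\hbar\alpha_i}(z)\,\mathrm dz\quad(i\ge m).
\end{equation}
Let $\theta=\alpha_1+\dots+\alpha_{m-1}$. The ghost $\gamma_\theta$ does not appear in \eqref{eq:hookQ}, so $\beta_\theta\in\W_m$.

The half-lattice vertex algebra $\Pi$ is generated by isotropic Heisenberg fields $c,d$, with $\langle c,d\rangle=2$, and the fields $\ee^{pc}$ for $p\in\ZZ$. Bosonisation \cite{FMS86} embeds the ghost system of $\theta$ in $\Pi$, with $\beta_\theta=\ee^c$. Its image is the kernel of $Q_0=\int\ee^{(c+d)/2}(z)\,\mathrm dz$. Let $\Fh\supset\F$ be the algebra obtained by replacing this ghost system by $\Pi$. The operators \eqref{eq:hookQ} act on $\Fh$ and annihilate $\ee^{-c}$. For $I\subseteq\{0,1,\dots,n\}$, put
\[
 \Kh_I=\bigcap_{i\in I}\ker Q_i\subseteq\Fh .
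\]
Fehily's change of free-field variables \cite[Sec.~4.2]{Feh23} identifies
\begin{equation}\label{eq:Feh}
 \Kh_{\{1,\dots,n\}}\simeq\W_{m-1}\otimes\Pi\otimes\B^{\otimes(m-2)},
\end{equation}
and the inclusion of $\W_m$ in this algebra is his inverse reduction.

Let $b$ be a multiple of $\beta_\theta$ that lies in $\W_R$ but not in $\mm\W_R$, and put $E=b_{(-1)}$.

\begin{lemma}\label{lem:loc}
\leavevmode
\begin{enumerate}
\item The operators $E$ and $\ee^{-c}_{(-1)}$ are bijective on $\Fh$, and $\Fh=\bigcup_{p\ge0}E^{-p}\F$.
\item The homogeneous components of $\Fh$ are finite-dimensional. The component of degree $(-1,-\theta)$ is $\CC\ee^{-c}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) It suffices to work in $\Pi$. Up to a scalar, each of the two operators is a lattice translation composed with $1+T$, where $T$ lowers the degree in the creation modes of $d$. So both are bijective.

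Grade $\Pi$ by charge and by conformal weight minus charge. The component of charge $p$ and second degree $l$ has dimension equal to the number of two-coloured partitions of $l$. The monomial basis of the ghost system shows that its corresponding component has the same dimension once $p$ is large. Since $E$ raises the charge by one and preserves $l$, a large power of $E$ sends any vector into the ghost system.

(b) By (a), the zero modes of $\W_m$ grade $\Fh$, with $\ee^{pc}$ in degree $(p,p\theta)$. Assign to the degree $(\Delta,\mu)$ the number $\Delta-\frac12\langle\mu,\theta^\vee\rangle$. This number vanishes on the $\ee^{pc}$ and on the $\gamma_\alpha$ with $\langle\alpha,\theta^\vee\rangle=0$. It is at least $\frac12$ on all the other creation operators. So in a fixed degree, only finitely many monomials in those other operators can occur. For each of them, pairing with $\theta^\vee$ determines $p$, and $\mu$ then bounds the powers of the remaining $\gamma_\alpha$. In degree $(-1,-\theta)$ the number is zero, which leaves only $\ee^{-c}$.
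\end{proof}

\subsection{Intermediate algebras}
The reduction $\bar b\in P$ is nonzero and homogeneous of conformal weight $1$. It is thus linear in the $a_{i,0}$, and we choose the basis of $\s$ so that it is one of them.

\begin{lemma}\label{lem:pole}
Every nonzero $\W_m$-submodule $N$ of $\Fh/\F$ contains the class of $\ee^{-c}$. Moreover, in each degree, the dimension of $N$ is at least that of $P[\bar b^{-1}]/P$.
\end{lemma}
\begin{proof}
Put $\F_R=\K_{\emptyset,R}$ and $\Fh_R=\bigcup_pE^{-p}\F_R$. The operator $E$ is injective on $\bar\F=P\otimes\bar M_\emptyset$, where it is multiplication by $\bar b$. Together with Lemma~\ref{lem:loc}, this shows that $\Fh_R$ is a lattice in each homogeneous component, that $\Fh_R\cap\F=\F_R$, and that $\Fh_R$ reduces to $P[\bar b^{-1}]\otimes\bar M_\emptyset$.

Let $X$ be an integral mode of a homogeneous $w\in\W_R$. The commutator $[E,w_{(q)}]$ is a combination of modes of the vectors $b_{(j)}w\in\hbar\W_R$, $j\ge0$. These have conformal weight at most that of $w$, and $\tor$-weight larger by $\theta$. As $\W_m$ has finite-dimensional conformal weight spaces, $(\ad E)^jX=0$ for large $j$. The finite sum
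\[
 XE^{-p}=\sum_{j\ge0}\binom{p+j-1}{j}E^{-p-j}(\ad E)^j(X)\qquad(p\ge1)
\]
shows that $X$ preserves $\Fh_R$. Modulo $\mm$, the terms with $j\ge2$ vanish, as does the term with $j=1$ if $X$ is a negative mode. So negative modes act on the localisation by multiplication, and nonnegative integral modes act by the unique extensions of the corresponding derivations. Proposition~\ref{prop:operators} therefore holds on the localisation.

Intersect $N$ with the lattice $\Fh_R/\F_R$ and reduce. We obtain a nonzero subspace
\[
 \bar N\subseteq\bigl(P[\bar b^{-1}]/P\bigr)\otimes\bar M_\emptyset
\]
with the same graded dimension as $N$. It is stable under $P$, the partial derivatives and $\g$. Take a nonzero element of $\bar N$. Multiplying by a power of $\bar b$, we may assume that it has a simple pole. Differentiating in the other variables, we reach $\bar b^{-1}\otimes v$ with $v\ne0$. Applying $U(\n_+)$, we reach $\bar b^{-1}\otimes1$. This vector generates $(P[\bar b^{-1}]/P)\otimes1$ under $P$ and $\pd/\pd\bar b$, which proves the dimension bound. In particular, $N$ is nonzero in degree $(-1,-\theta)$, and Lemma~\ref{lem:loc}(b) gives the first claim.
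\end{proof}

\begin{theorem}\label{thm:hook}
Let $\kk$ be transcendental. Then $I\mapsto\Kh_I$ is an inclusion-reversing bijection from the subsets of $\{0,1,\dots,n\}$ to the vertex subalgebras $\A$ with $\W_m\subseteq\A\subseteq\Fh$.
\end{theorem}
\begin{proof}
For $I\subseteq\{1,\dots,n\}$, we have $\Kh_{I\cup\{0\}}=\Kh_I\cap\F=\K_I$ and $\ee^{-c}\in\Kh_I\setminus\F$. By Theorem~\ref{thm:main}, the $2^{n+1}$ kernels are distinct, and those inside $\F$ are all the intermediate algebras inside $\F$.

Suppose that $\A\not\subseteq\F$. By Lemma~\ref{lem:pole}, applied to the image of $\A$ in $\Fh/\F$, the algebra $\A$ is nonzero in degree $(-1,-\theta)$. So $\ee^{-c}\in\A$. The operators $E$ and $\ee^{-c}_{(-1)}$ are injective on $\A$ and shift the degree in opposite directions. As the homogeneous components are finite-dimensional, $E$ is bijective on $\A$. By Lemma~\ref{lem:loc}(a),
\begin{equation}\label{eq:A}
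 \A=\bigcup_{p\ge0}E^{-p}(\A\cap\F).
\end{equation}
By Theorem~\ref{thm:main}, $\A\cap\F=\K_I$ for some $I\subseteq\{1,\dots,n\}$. The formula \eqref{eq:A} also applies to $\Kh_I$, which has the same intersection with $\F$. Hence $\A=\Kh_I$.
\end{proof}

\begin{corollary}\label{cor:minimal}
Let $\kk$ be transcendental. The cokernel of the inverse reduction $\W_m\hookrightarrow\W_{m-1}\otimes\Pi\otimes\B^{\otimes(m-2)}$ is an irreducible $\W_m$-module. In particular, the target is generated by $\W_m$ and any one vector outside it.
\end{corollary}
\begin{proof}
By \eqref{eq:Feh} and \eqref{eq:A}, the target is $\bigcup_pE^{-p}\W_m$, and it meets $\F$ in $\W_m$. So the cokernel is a submodule of $\Fh/\F$ with the graded dimension of $P[\bar b^{-1}]/P$. By Lemma~\ref{lem:pole}, it has no nonzero proper submodule.
\end{proof}

Composing the inverse reductions gives a tower
\[
 \V^{\kk}(\mathfrak{sl}_{n+1})=\W_{n+1}\subset\W_n\otimes\mathsf Y_n\subset\dots\subset\W_1\otimes\mathsf Y_1,
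\]
which ends at the principal W-algebra. Each $\mathsf Y_m$ is a tensor product of copies of $\Pi$ and $\B$, with $\mathsf Y_{n+1}=\CC$.

\begin{corollary}
At transcendental level, no vertex algebra lies strictly between two consecutive terms of this tower.
\end{corollary}
\begin{proof}
Put $\mathsf U=\W_{m-1}\otimes\Pi\otimes\B^{\otimes(m-2)}$, and let $\W_m\otimes\mathsf Y_m\subseteq\A\subseteq\mathsf U\otimes\mathsf Y_m$. As a module over itself, $\mathsf Y_m$ is irreducible and of countable dimension, so its endomorphisms are scalars. By the density theorem, $\A=\A'\otimes\mathsf Y_m$ with $\W_m\subseteq\A'\subseteq\mathsf U$. Now apply Corollary~\ref{cor:minimal}.
\end{proof}

\section{Outlook}\label{sec:outlook}
We expect the correspondence to hold at every irrational level, but have not proved this in general. It does hold for $f=0$. Indeed, the proof of Lemma~\ref{lem:ind} shows that every nonzero submodule of $\V(M)$ meets $M$, for any quotient $M$ of $M^*(0)$. So an intermediate algebra is induced from its subspace of depth zero, and Lemma~\ref{lem:finite}(a) applies. For general $f$, our argument needs a valuation with residue characteristic zero for which $\kk$ is infinite. This exists only for transcendental $\kk$.

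At rational levels, the example at central charge $1$ shows that further intermediate algebras can occur. It would be interesting to classify them. A related problem is to decide whether inverse reductions between simple quotients at admissible levels can be factored.

Finally, suppose that $f$ is not principal in a Levi subalgebra. Then $\emptyset$ is not adapted, and the homogeneous components of $\F$ need not be finite-dimensional. A subalgebra of $\F$ might then be a proper subspace of $\K_I$ with the same classical limit, and our argument does not exclude this. Theorem~\ref{thm:main} still applies to every adapted $J$, and in particular to the Miura map.

\appendix
\section{Explicit expressions}\label{app}
We illustrate Proposition~\ref{prop:operators} for $\g=\mathfrak{sl}_2$, with standard basis $e,h,f$. Take $\s=\CC e$, so that $A=f+a(z)e$. The tangent elements are
\[
 \zeta=cf-\tfrac12c'h+\bigl(ac-\tfrac12c''\bigr)e,\qquad c\in P\ps,
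\]
and they satisfy
\[
 (\zeta|e)=c,\qquad\nabla\zeta=\bigl(-\tfrac12c'''+2ac'+a'c\bigr)e .
\]
The choices $c=z^p$ give the modes of the classical Virasoro field. The solution of $-\frac12c'''+2ac'+a'c=z^q$ that vanishes to third order at $z=0$ gives the partial derivative with respect to the coefficient of $z^q$ in $a$. The three solutions of the homogeneous equation leave $a$ fixed. They act on the functions on the big cell of $\mathbb P^1$ through $\zeta(0)$, and so give the action of $\mathfrak{sl}_2$. This polynomial ring in one variable has only two $\mathfrak{sl}_2$-stable unital subalgebras. Accordingly, at transcendental level, nothing lies strictly between the Virasoro and Heisenberg vertex algebras.

\end{document}
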